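\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{ques}{Question}[section]
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\newcommand{\CIdim}{\operatorname{CI-dim}}
\newcommand{\Dfb}{\mathcal{D}^f_b}

\begin{document}

\title{Test modules, iterated cones and complete intersection dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 13D05}

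\begin{abstract}
We give a short proof of Tavanfar's theorem that a local ring is a complete
intersection as soon as one of its (pd-)test modules has finite complete
intersection dimension. The proof needs no ascent theorem for test modules.
The test property is applied once, over the given ring, to a module built
from the residue field by finitely many mapping cones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a Noetherian local ring with residue field $k$. When Avramov,
Gasharov and Peeva defined complete intersection dimension, they showed that
$\CIdim_R(k)<\infty$ characterizes complete intersections
\cite[(1.3)]{AGP}. The module $k$ is the basic example of a \emph{test
module}: eventual vanishing of Tor against it forces finite projective
dimension. Celikbas, Dao and Takahashi asked whether every test module can
take the place of $k$ in this characterization.

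\begin{ques}[{\cite[Question 3.5]{CDT}}]\label{question}
Does the existence of a test module $T$ with $\CIdim_R(T)<\infty$ imply that
$R$ is a complete intersection?
\end{ques}

Majadas obtained a positive answer for a more restrictive notion of test
module and for upper complete intersection dimension \cite[Theorem 7]{Maj}.
Tavanfar \cite{Tav} answered the question positively in general, and his is
the only earlier proof that we know. Our purpose is to prove his theorem, for
all local rings, by a short direct argument (Corollary \ref{main}).

The obstacle is that the hypothesis $\CIdim_R(T)<\infty$ concerns a flat
extension of $R$, over which $T$ may lose the test property. Tavanfar
overcomes this by proving that the property ascends along weakly regular
homomorphisms when $\CIdim_R(T)<\infty$. He uses complete tensor products over
coefficient rings, a specialization argument based on uniform annihilators of
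Tor, and the ascent theorems of Celikbas and Sather-Wagstaff
\cite[Theorem 3.5]{CSW} and of Sather-Wagstaff \cite[Theorem 4.8]{SW}. A Cohen
factorization then reduces the question to \cite[(1.3)]{AGP}.

We use none of these steps. Starting from $k$, we repeatedly take the cone of
a self-extension over $R$, until we reach a complex $X$ with
$\Ext^n_R(T,X)=0$ for $n\gg0$. The test property and Matlis duality give
$\Ext^n_R(k,X)=0$ for $n\gg0$. Since only finitely many cones were taken, the
Betti numbers of $k$ grow at most polynomially. Beyond textbook material, two
classical theorems are needed. One is the finiteness of Ext over the ring of
cohomology operators (Fact \ref{operators}), which \cite{Tav} uses as well.
The other is Gulliksen's criterion on the Betti numbers of $k$
(Fact \ref{gulliksen}), which here takes the role of \cite[(1.3)]{AGP}.

The closest earlier method is that of Bergh \cite{Ber1,Ber2}. He lowers the
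complexity of an object of finite complete intersection dimension by taking
cones of its own self-extensions. Dey, Ferraro and Gheibi \cite{DFG} recently
adapted this to bypass a flat descent problem for quasi-projective dimension.
The idea of descending finite generation to central elements of degree two
goes back to \cite{AGP,AS}, and Lemma \ref{descent} is a variant of these
known arguments. Cones of cohomology operators are also a familiar way to cut
down cohomological supports; see \cite{AI}. What we add is to keep $T$ fixed,
to form the cones on $k$, and to repeat the descent for each new cone, so that
no operators on the whole derived category of $R$ are required.

Section 2 produces the self-extensions. Section 3 builds the cones and answers
Question \ref{question}.

\section{Cohomology operators}

\subsection{Preliminaries}

Local rings are commutative and Noetherian, and $R$ is always a local ring
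with residue field $k$. We write $\Dfb(R)$ for the derived category of
complexes with finitely generated total homology, and $\Sigma$ for its shift.
For $X,Y\in\Dfb(R)$, put
\[
 \Ext^n_R(X,Y)=\Hom_{\Dfb(R)}(X,\Sigma^nY),\qquad
 \Ext^*_R(X,Y)=\bigoplus_{n\in\mathbb Z}\Ext^n_R(X,Y).
\]
Each $\Ext^n_R(X,Y)$ is a finitely generated $R$-module, and it is zero for
$n\ll0$. Composition makes $\Ext^*_R(X,Y)$ a graded left module over the
$R$-algebra $\Ext^*_R(Y,Y)$.

For a flat local homomorphism $R\to S$ we abbreviate $-\otimes_RS$ to
$(-)_S$. This functor is faithfully exact, and it induces isomorphisms
\begin{equation}\label{basechange}
 \Ext^*_R(X,Y)_S\cong\Ext^*_S(X_S,Y_S)
\end{equation}
compatible with composition. We treat them as identifications.

\begin{defi}[\cite{AGP}]
A \emph{quasi-deformation} of $R$ is a diagram
$R\to S\twoheadleftarrow Q$ of local homomorphisms in which $S$ is flat over
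$R$ and $S=Q/(f_1,\ldots,f_c)$ for a $Q$-regular sequence $f_1,\ldots,f_c$.
For a finitely generated $R$-module $T$, the condition $\CIdim_R(T)<\infty$
means that $\pd_Q(T_S)<\infty$ for some quasi-deformation.
\end{defi}

The following is due to Gulliksen \cite{Gul1} and Eisenbud
\cite[Section 1]{Eis}. See Avramov and Sun \cite{AS} for the comparison of
their constructions and for the setting of complexes.

\begin{fact}\label{operators}
Let $S=Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a regular sequence in a
local ring $Q$. Let $\mathscr S=S[\chi_1,\ldots,\chi_c]$ be a polynomial ring
with $\deg\chi_j=2$. For $U,V\in\Dfb(S)$, the $S$-module structure of
$\Ext^*_S(U,V)$ extends to a graded $\mathscr S$-module structure, in such a
way that:
\begin{enumerate}
\item[(i)] composition products are $\mathscr S$-bilinear;
\item[(ii)] if $U$ is a finitely generated $S$-module with $\pd_Q(U)<\infty$,
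then $\Ext^*_S(U,V)$ is finitely generated over $\mathscr S$.
\end{enumerate}
\end{fact}

\subsection{Descent along a quasi-deformation}

The operators $\chi_j$ are given only over $S$. The next lemma supplies a
substitute over $R$, for one complex at a time.

\begin{lem}\label{descent}
Let $T$ be a finitely generated $R$-module with $\CIdim_R(T)<\infty$, and let
$X\in\Dfb(R)$. There exist $d>0$ and $\eta\in\Ext^d_R(X,X)$ such that
\[
 \eta\circ-\colon\Ext^n_R(T,X)\longrightarrow\Ext^{n+d}_R(T,X)
\]
is injective for all $n\gg0$.
\end{lem}

\begin{proof}
Put $E=\Ext^*_R(X,X)$ and $H=\Ext^*_R(T,X)$. Choose generators
$e_1,\ldots,e_s$ of the $R$-module $E^2$, and set
\[
 Z=\Ker\Big(E^2\longrightarrow (E^4)^{\oplus s},\quad
 z\longmapsto(ze_i-e_iz)_{i=1}^s\Big).
\]
The $R$-module $Z$ is finitely generated, and its elements commute with all of
$E^2$, hence with each other. So the graded subalgebra $A=R[Z]$ of $E$ is
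commutative and Noetherian.

We claim that $H$ is finitely generated over $A$. Choose a quasi-deformation
$R\to S\twoheadleftarrow Q$ with $\pd_Q(T_S)<\infty$. By
Fact \ref{operators}(i), the element $\xi_j=\chi_j\cdot\mathrm{id}_{X_S}$ of
$(E^2)_S$ is central in $E_S$, and $\chi_j$ acts on $H_S$ as composition with
$\xi_j$. Flat base change preserves the kernel defining $Z$, so
$\xi_j\in Z_S\subseteq A_S$. Thus $H_S$ is finitely generated over $A_S$ by
Fact \ref{operators}(ii). Hence $H$ has a finitely generated $A$-submodule
$H'$ with $(H/H')_S=0$, and faithful flatness gives $H=H'$.

Let $A_+=ZA$, and let $L\subseteq H$ be the graded submodule of elements
killed by a power of $A_+$. As $L$ is finitely generated, $L^n=0$ for $n\gg0$.
If $L=H$, take $d=2$ and $\eta=0$. Otherwise, none of the finitely many
associated primes of $H/L$ contains $A_+$. Homogeneous prime avoidance
\cite[Lemma 1.5.10]{BH} then yields a homogeneous $\eta\in A_+$ that is a
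non-zerodivisor on $H/L$. Since $H$ and $H/L$ agree in large degrees, $\eta$
has the required property.
\end{proof}

\section{A theorem concerning test modules}

\subsection{Preliminaries}

\begin{defi}[{\cite[Definition 1.1]{CDT}}]
A finitely generated $R$-module $T$ is a \emph{(pd-)test module} if every
finitely generated $R$-module $N$ with $\Tor^R_n(T,N)=0$ for $n\gg0$ has
finite projective dimension.
\end{defi}

\begin{fact}[{Gulliksen \cite{Gul2}; see also \cite[Theorem 8.1.2]{Avr}}]
\label{gulliksen}
If $\dim_k\Ext^n_R(k,k)$ is bounded above by a polynomial in $n$, then $R$ is
a complete intersection.
\end{fact}

We shall use the test property in the following dual form.

\begin{fact}\label{matlis}
Let $T$ be a test module, and let $X\in\Dfb(R)$ have homology of finite
length. If $\Ext^n_R(T,X)=0$ for $n\gg0$, then $\Ext^n_R(k,X)=0$ for $n\gg0$.
\end{fact}

\begin{proof}
Write $(-)^\vee=\Hom_R(-,I)$, where $I$ is the injective hull of $k$. By
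Matlis duality for modules of finite length, $X^\vee\in\Dfb(R)$ and
$X\simeq X^{\vee\vee}$. Let $F$ be a resolution of $X^\vee$ by finitely
generated free modules, with $F_n=0$ for $n\ll0$. Then $F^\vee$ is an
injective resolution of $X$. Choose $m$ with $\mathrm H_n(F)=0$ for $n>m$, so
that $F_{\ge m}$ is a shifted free resolution of the finitely generated module
$N=\Coker(F_{m+1}\to F_m)$. For every finitely generated $R$-module $M$, the
adjunction $\Hom_R(M,F^\vee)\cong(M\otimes_RF)^\vee$ gives
\[
 \Ext^n_R(M,X)\cong\Tor^R_{n-m}(M,N)^\vee\qquad\text{for all }n>m.
\]
Taking $M=T$ shows that $\pd_R(N)<\infty$. Now take $M=k$.
\end{proof}

\subsection{Iterated cones on the residue field}

The next proposition is the main step. It does not assume that $T$ is a test
module.

\begin{prop}\label{cones}
Let $T$ be a finitely generated $R$-module with $\CIdim_R(T)<\infty$. There
exist complexes $k=X_0,X_1,\ldots,X_r$ in $\Dfb(R)$, integers $d_i>0$ and
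exact triangles
\begin{equation}\label{triangle}
 \Sigma^{-d_i}X_i\longrightarrow X_i\longrightarrow X_{i+1}
 \longrightarrow\Sigma^{1-d_i}X_i
\end{equation}
for $0\le i<r$, such that $\Ext^n_R(T,X_r)=0$ for $n\gg0$.
\end{prop}

\begin{proof}
We first define $X_i$ for all $i\ge0$. Put $X_0=k$. Given $X_i$, choose
$\eta_i\in\Ext^{d_i}_R(X_i,X_i)$ by Lemma \ref{descent}, regard it as a
morphism $\Sigma^{-d_i}X_i\to X_i$, and complete it to a triangle
\eqref{triangle}. By the choice of $\eta_i$, the long exact sequence of this
triangle breaks into short exact sequences
\begin{equation}\label{short}
 0\longrightarrow\Ext^{n-d_i}_R(T,X_i)\longrightarrow\Ext^n_R(T,X_i)
 \xrightarrow{\ \pi_i^n\ }\Ext^n_R(T,X_{i+1})\longrightarrow0
\end{equation}
for all $n$ beyond a bound depending on $i$.

The composites $k=X_0\to X_1\to\cdots\to X_i$ define an ascending chain of
graded $R$-submodules
\[
 K_i=\Ker\big(\Ext^*_R(T,k)\longrightarrow\Ext^*_R(T,X_i)\big).
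\]
Choose a quasi-deformation $R\to S\twoheadleftarrow Q$ with
$\pd_Q(T_S)<\infty$. By flatness and \eqref{basechange}, $(K_i)_S$ is the
kernel of the map
\[
 \Ext^*_S(T_S,k_S)\longrightarrow\Ext^*_S\big(T_S,(X_i)_S\big)
\]
given by composition with $k_S\to(X_i)_S$. By Fact \ref{operators}, this map
is $\mathscr S$-linear and its source is a Noetherian $\mathscr S$-module.
Therefore $(K_r)_S=(K_{r+1})_S$ for some $r$, and $K_r=K_{r+1}$ by faithful
flatness.

Let $n$ be so large that \eqref{short} is exact for $0\le i\le r$. Then
$\Ext^n_R(T,k)\to\Ext^n_R(T,X_r)$ is surjective, so the equality $K_r=K_{r+1}$
shows that $\pi^n_r$ is injective. By \eqref{short} with $i=r$, this means
that $\Ext^{n-d_r}_R(T,X_r)=0$.
\end{proof}

\subsection{The Celikbas, Dao and Takahashi question}

\begin{cor}[Tavanfar \cite{Tav}]\label{main}
If a local ring $R$ has a test module $T$ with $\CIdim_R(T)<\infty$, then $R$
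is a complete intersection.
\end{cor}

\begin{proof}
Take $X_0,\ldots,X_r$ from Proposition \ref{cones}, and set
$b_i(n)=\dim_k\Ext^n_R(k,X_i)$. By \eqref{triangle} and induction, every $X_i$
has homology of finite length. So $b_r(n)=0$ for $n\gg0$ by
Fact \ref{matlis}.

For $0\le i<r$, applying $\Ext^*_R(k,-)$ to \eqref{triangle} gives
\[
 b_i(n)\le b_{i+1}(n)+b_i(n-d_i)\qquad\text{for all }n\in\mathbb Z.
\]
Since $d_i>0$, and since $b_i$ and $b_{i+1}$ vanish for $n\ll0$, iterating
this inequality bounds $b_i(n)$ by the finite sum $\sum_{j\le n}b_{i+1}(j)$.
Descending induction on $i$ now yields $b_i(n)=O(n^{r-i})$ as $n\to\infty$. In
particular $\dim_k\Ext^n_R(k,k)=b_0(n)=O(n^r)$, and $R$ is a complete
intersection by Fact \ref{gulliksen}.
\end{proof}

\begin{rem}
The ascent statement from which Corollary \ref{main} is deduced in \cite{Tav}
can now be read off from it. Let $T$ be a test module with
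$\CIdim_R(T)<\infty$, and let $R\to S$ be a flat local homomorphism with
regular closed fiber. As $R$ is a complete intersection,
\cite[Proposition 4 and Lemma 5]{Maj} show that $T_S$ is a test module for
$S$. Tavanfar also proves ascent for arbitrary test modules when $k$ is
uncountable. That result is not needed for Question \ref{question}, and we do
not reprove it.
\end{rem}

\end{document}
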